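# The characters of a Sylow $p$-subgroup of $D_4(q)$, by translating polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Himstedt, Le and Magaard classified the irreducible characters of a Sylow $p$-subgroup $U$ of $D_4(q)$ into 17 families. We give a short proof for all $q$, even or odd. The characters trivial on the centre of $U$ correspond to pairs consisting of a multiaffine polynomial in three variables, up to translation, and a character of its group of periods. Sixteen families, including the characters of degree $q^3/2$, then come from expanding $f(T+v)$. The remaining family takes one paragraph.

## 1. Introduction

Let $F=\mathbb F_q$ have characteristic $p$, and let $U$ be the subgroup of $D_4(q)$ generated by the positive root subgroups. It is a Sylow $p$-subgroup, of order $q^{12}$. We number the positive roots $\alpha_j$ and their root subgroups $X_j=\{x_j(t):t\in F\}$ as in [HLM]; the numbering is recalled in §2.

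Let $\mathcal F_{\rm lin}$ be the set of linear characters of $U$. For a nonlinear $\chi\in\operatorname{Irr}(U)$, consider the positive roots $\alpha_j$ with $X_j\not\subseteq\ker\chi$. We put $\chi$ in the family $\mathcal F_J$ if $J$ indexes those of greatest height.

**Theorem** ([HLM, Theorem 4.1]). *For every prime power $q$, the irreducible characters of $U$ are as follows. Here $m=|J|$, and $\mathbb Z_4$ serves as an index set with four elements.*

| Family | Parameter set | Number | Degree |
|---|---|---|---|
| $\mathcal F_{12}$ | $F^\times\times F^3$ | $q^3(q-1)$ | $q^4$ |
| $\mathcal F_{11}$ | $F^\times\times F^4$ | $q^4(q-1)$ | $q^3$ |
| $\mathcal F_{8,9,10}$, $q$ odd | $(F^\times)^3\times F$ | $q(q-1)^3$ | $q^3$ |
| $\mathcal F_{8,9,10}$, $q$ even | $(F^\times)^3$ | $(q-1)^3$ | $q^3$ |
| | $\mathbb Z_4\times(F^\times)^4$ | $4(q-1)^4$ | $q^3/2$ |
| $\mathcal F_J$, $\emptyset\ne J\subsetneq\{8,9,10\}$ | $(F^\times)^{m+1}$ | $(q-1)^{m+1}$ | $q^3$ |
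| | $(F^\times)^m\times F^2$ | $q^2(q-1)^m$ | $q^2$ |
| $\mathcal F_J$, $\emptyset\ne J\subseteq\{5,6,7\}$ | $(F^\times)^m\times F^2$ | $q^2(q-1)^m$ | $q$ |
| $\mathcal F_{\rm lin}$ | $F^4$ | $q^4$ | $1$ |

Our proof constructs each character by inducing an explicit linear character. It also shows that the $X_j$ with $j\in J$ lie in the centre of each character in $\mathcal F_J$.

### Previous work

The proof in [HLM] first develops hook subgroups and a class of characters called midafis. It then treats the nonlinear characters in nine cases, working in $U$ and in five of its quotients. It uses the character theory of special $p$-groups and the theorems of Clifford, Gallagher and Itô.

Le and Magaard [LM] analyse $\mathcal F_{8,9,10}$ further for even $q$. Goodwin, Le and Magaard [GLM] realise all the characters as induced linear characters and compute their values. They treat the families of degree $q$ together, and they deduce completeness from the counts in [HLM].

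The reduction algorithm of Goodwin, Le, Magaard and Paolini [GLMP] applies to Chevalley groups in general. It is run on each antichain of positive roots, and in type $D_4$ it leaves a nonabelian "core" that needs a separate analysis [LMP, §2]. The orbit method, used in [GMR] and recently in [IV], requires $p$ to be large enough and does not cover $p=2$.

### What is new

The new contribution is the proof, which rests on two observations.

1. The quotient of $U$ by its centre is $F^3\ltimes F^8$, and the action on the dual of $F^8$ is translation of multiaffine polynomials. The family of a character is the set of top-degree monomials of its polynomial.
2. For polynomials of degree at most 2, the orbits are given by the cokernel of a single additive map, and the stabilisers by its kernel. This handles fifteen families together, in every characteristic.

No hooks, midafis, special groups, extension theorems or reduction algorithm are needed. Irreducibility, distinctness and completeness are proved once, in the Lemma below. The only inputs are the commutator relations, Frobenius reciprocity and linear algebra.

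Several ingredients have precedents. The Lemma is the little-group method of Wigner and Mackey (compare [S, §8.2]). It is applied in [HLM] to the family $\mathcal F_{8,9,10}$, where the determinant and the additive polynomial of our §5 appear in coordinates; see also [LM, §2]. The symmetric choice of signs in (1) is that of [GLM]. Le [L] uses analogues of our two abelian normal subgroups for ${}^3D_4$. I have not found the two observations above in the literature on $U$.

## 2. The group, and a lemma

Let $\alpha_3$ be the central node of the Dynkin diagram, and write $(\beta_1,\beta_2,\beta_3)=(\alpha_1,\alpha_2,\alpha_4)$ for the outer nodes. The positive roots are the three $\beta_i$, the highest root $\alpha_{12}$, and the eight roots
$$\gamma_S=\alpha_3+\sum_{i\in S}\beta_i,\qquad S\subseteq\{1,2,3\}.$$
The root $\gamma_S$ has height $|S|+1$. Put $(k_1,k_2,k_3)=(x_1,x_2,x_4)$ and $z=x_{12}$. The next table gives the number of each $\gamma_S$ and parametrises its root subgroup $Y_S$.

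| $S$ | $\emptyset$ | $1$ | $2$ | $3$ | $12$ | $13$ | $23$ | $123$ |
|---|---|---|---|---|---|---|---|---|
| $y_S(t)$ | $x_3(t)$ | $x_5(t)$ | $x_6(t)$ | $x_7(-t)$ | $x_8(-t)$ | $x_9(-t)$ | $x_{10}(-t)$ | $x_{11}(t)$ |

With $[g,h]=g^{-1}h^{-1}gh$, Chevalley's commutator relations (listed in [HLM, Table 2]) become
$$[k_i(t),y_S(u)]=y_{S\cup\{i\}}(tu)\quad\text{for } i\notin S,\tag{1}$$
$$[y_S(t),y_{S^c}(u)]=z(\pm tu).\tag{2}$$
Here $S^c$ is the complement of $S$, and the sign depends only on $S$. All other pairs of positive root subgroups commute. In particular, $Z=X_{12}$ is central.

Let $V=F^3$. The elements $k(v)=k_1(v_1)k_2(v_2)k_3(v_3)$, for $v\in V$, form a subgroup $K$, which we identify with $V$. Fix a nontrivial character $\phi$ of $(F,+)$. The characters of $F$ are then the maps $u\mapsto\phi(cu)$ with $c\in F$.

A group acts on the characters of a normal subgroup by $\lambda^g(n)=\lambda(gng^{-1})$.

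**Lemma.** *Let $N$ be an abelian normal subgroup of a finite group $G$. Each irreducible character of $G$ lies over exactly one $G$-orbit in $\operatorname{Irr}(N)$.*

*Suppose that the stabiliser of $\lambda\in\operatorname{Irr}(N)$ is $P\ltimes N$ with $P$ abelian. Then the irreducible characters of $G$ over $\lambda$ are, without repetition,*
$$\operatorname{Ind}_{PN}^G(\mu\lambda),\qquad\mu\in\operatorname{Irr}(P),$$
*where $(\mu\lambda)(xn)=\mu(x)\lambda(n)$ for $x\in P$ and $n\in N$.*

*Proof.* A $G$-module is the direct sum of its $N$-eigenspaces, and those belonging to one orbit span a submodule. This gives the first claim.

Since $P$ fixes $\lambda$, the map $\mu\lambda$ is a linear character of $PN$. The induced module is a direct sum of lines, permuted transitively by $G$, on which $N$ acts by the distinct conjugates of $\lambda$. A nonzero submodule contains one of these lines and hence all of them, so the module is irreducible. The action of $P$ on the $\lambda$-line recovers $\mu$.

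Conversely, suppose that an irreducible module has a nonzero $\lambda$-eigenspace. The abelian group $P$ preserves this space and has a common eigenvector in it. By Frobenius reciprocity, the module is one of those just constructed. ∎

## 3. Characters nontrivial on $Z$

Let $Y=\prod_{|S|\ge2}Y_S$ and $N=Y\times Z$. By (1) and (2), $N$ is an abelian normal subgroup of $U$, of order $q^5$. A character $\lambda$ of $N$ has coordinates $a$ and $c_S$, for $|S|\ge 2$, defined by
$$\lambda(z(u))=\phi(au),\qquad\lambda(y_S(u))=\phi(c_Su).$$
The family $\mathcal F_{12}$ consists of the irreducible characters lying over some $\lambda$ with $a\ne0$.

The coordinate $a$ is $U$-invariant because $Z$ is central. By (2), conjugation by $y_{S^c}(t)$ adds $\pm at$ to $c_S$ and fixes the other coordinates. So the $q^4$ characters with a given $a\neq0$ form one orbit. Its member $\lambda_a$ that is trivial on $Y$ is fixed by $K$, because $K$ normalises $Y$. Since $K\ltimes N$ has index $q^4$, it is the whole stabiliser. By the Lemma, $\mathcal F_{12}$ consists of the distinct characters
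$$\operatorname{Ind}_{KN}^U(\mu\lambda_a),\qquad a\in F^\times,\quad\mu\in\operatorname{Irr}(K)\cong F^3,$$
all of degree $q^4$.

## 4. Characters trivial on $Z$

By (1) and (2), $U/Z=K\ltimes A$, where $A\cong F^8$ is the direct product of the images of the eight groups $Y_S$.

Write $T^S=\prod_{i\in S}T_i$, and call a polynomial $f=\sum_Sc_ST^S\in F[T_1,T_2,T_3]$ *multiaffine*. These polynomials index the characters of $A$ by
$$\lambda_f(y_S(u))=\phi(c_Su).$$
Let $P_f=\{v\in V:f(T+v)=f(T)\}$ be the group of *periods* of $f$.

**Proposition.** *The irreducible characters of $U/Z$ are, without repetition,*
$$\chi_{f,\mu}=\operatorname{Ind}_{P_fA}^{KA}(\mu\lambda_f),$$
*where $f$ runs over representatives of the translation orbits of multiaffine polynomials and $\mu\in\operatorname{Irr}(P_f)$. The degree of $\chi_{f,\mu}$ is $q^3/|P_f|$.*

*If $f$ is not constant, the family of $\chi_{f,\mu}$ is given by the roots $\gamma_S$ for which $T^S$ is a monomial of top degree in $f$. The corresponding groups $Y_S$ act by scalars.*

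*Proof.* Relation (1), with $t,u$ replaced by $-t,-u$, says
$$k_i(t)\,y_S(u)\,k_i(t)^{-1}=y_{S\cup\{i\}}(tu)\,y_S(u)\qquad(i\notin S).$$
So $k_i(t)$ acts on $\lambda_f$ by replacing $c_S$ with $c_S+tc_{S\cup\{i\}}$ when $i\notin S$, and fixing $c_S$ when $i\in S$. The substitution $T_i\mapsto T_i+t$ has the same effect on the coefficients of $f$. Hence
$$\lambda_f^{\,k(v)}=\lambda_{f(T+v)}.$$
The stabiliser of $\lambda_f$ is therefore $P_f\ltimes A$, and the Lemma gives the list of characters and their degrees.

If $|S|\ge\deg f$, all translates of $f$ have the same coefficient $c_S$. So $y_S(u)$ acts in $\chi_{f,\mu}$ as the scalar $\phi(c_Su)$, and $Y_S$ lies in the kernel exactly when $c_S=0$. This determines the family. ∎

## 5. The translation orbits

### Degree 3

Suppose that $T_1T_2T_3$ has coefficient $a\ne0$ in $f$. Translation by $v$ adds $av_1,av_2,av_3$ to the coefficients of $T_2T_3,\ T_1T_3,\ T_1T_2$. So $P_f=0$, and the orbit has exactly one member of the form
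$$aT_1T_2T_3+b_1T_1+b_2T_2+b_3T_3+b_4 .$$
This gives $\mathcal F_{11}$, with parameter set $F^\times\times F^4$ and degree $q^3$.

### Degree at most 2

Write $f=Q+L+c$, where $L$ is a linear form, $c\in F$, and
$$Q=a_1T_2T_3+a_2T_1T_3+a_3T_1T_2 .$$
Let $B(v,w)=Q(v+w)-Q(v)-Q(w)$, and let $R=\{v\in V:B(v,\cdot)=0\}$ be the radical of this bilinear form. Then
$$f(T+v)=Q+\bigl(L+B(v,\cdot)\bigr)+\bigl(c+Q(v)+L(v)\bigr).\tag{3}$$

The forms $B(v,\cdot)$ vanish on $R$ and make up a space of dimension $3-\dim R$. They are therefore all the linear forms vanishing on $R$. So $Q$ and $\ell=L|_R$ are invariants of the orbit, and a translation can turn $L$ into any other extension of $\ell$.

Fix $Q$, a linear form $\ell$ on $R$, and one extension $L$ of $\ell$. By (3), the translations preserving the linear part $L$ are those with $v\in R$. They add $\eta(v)$ to $c$, where
$$\eta:R\to F,\qquad\eta(v)=Q(v)+\ell(v).$$
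The map $\eta$ is additive, because $B$ vanishes on $R$. Thus the orbits with invariants $(Q,\ell)$ correspond to the classes of $c$ in $\operatorname{coker}\eta=F/\eta(R)$, and each has period group $\ker\eta$. By the Proposition:

> The characters with invariants $(Q,\ell)$ are parametrised by $\operatorname{coker}\eta\times\operatorname{Irr}(\ker\eta)$, and they have degree $q^3/|\ker\eta|$.

It remains to write down $\eta$. Put $\Delta=a_1a_2a_3$. The matrix of $B$ is
$$M=\begin{pmatrix}0&a_3&a_2\\a_3&0&a_1\\a_2&a_1&0\end{pmatrix},\qquad\det M=2\Delta .$$

**(a) $Q=0$.** Here $R=V$ and $\eta=L$. If $L=0$, we get the linear characters, parametrised by $F\times\operatorname{Irr}(V)\cong F^4$.

If $L\ne0$, then $\eta$ is onto and its kernel is a plane. Each such $L$ gives characters of degree $q$, parametrised by $F^2$. The $m$ nonzero coefficients of $L$ determine $J\subseteq\{5,6,7\}$ and supply the factor $(F^\times)^m$.

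**(b) $2\Delta\ne0$.** Here $R=0$. Each $(a_1,a_2,a_3)\in(F^\times)^3$ gives characters of degree $q^3$, parametrised by $c\in F$. This is $\mathcal F_{8,9,10}$ for odd $q$.

**(c) $Q\ne0$ and $2\Delta=0$.** The matrix $M$ is singular, and one of its principal minors $-a_i^2$ is nonzero. So $R$ is a line. Since $2a_1a_2a_3=0$, we may number the variables for this calculation so that $2a_3=0$. The nonzero vector $r=(a_1,-a_2,a_3)$ then satisfies $Mr=0$ and $Q(r)=-\Delta$. The form $\ell$ is given by an arbitrary scalar $b=\ell(r)$, and
$$\eta(tr)=bt-\Delta t^2 .$$
If $\Delta\ne0$, then $q$ is even, so squaring is a bijection of $F$. The kernel and cokernel of $\eta$ have the same order, since $|R|=|F|$. For each pair $(Q,b)$ we therefore obtain:

| $\Delta$ | $b$ | $\ker\eta$ | Characters | Degree |
|---|---|---|---|---|
| $0$ | $\ne0$ | $0$ | one | $q^3$ |
| $0$ | $0$ | $R$ | parametrised by $F^2$ | $q^2$ |
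| $\ne0$ | $0$ | $0$ | one | $q^3$ |
| $\ne0$ | $\ne0$ | $\{0,(b/\Delta)r\}$ | four | $q^3/2$ |

In the first two rows, $Q$ has $m=1$ or $m=2$ nonzero coefficients, which determine $J\subsetneq\{8,9,10\}$. Letting these coefficients and $b$ vary gives the parameter sets $(F^\times)^{m+1}$ and $(F^\times)^m\times F^2$.

The last two rows give $\mathcal F_{8,9,10}$ for even $q$, with parameter sets $(F^\times)^3$ and $\mathbb Z_4\times(F^\times)^4$.

This accounts for every multiaffine polynomial, and the Theorem is proved. ∎

## 6. Consequences

**Numbers of characters.** Put $w=q-1$. Adding up the families gives:

| Degree | Number of characters |
|---|---|
| $1$ | $q^4$ |
| $q$ | $q^2(3w+3w^2+w^3)$ |
| $q^2$ | $3q^3w$ |
| $q^3/2$ ($q$ even only) | $4w^4$ |
| $q^3$ | $q^4w+3qw^2+qw^3$ for $q$ odd; $\ q^4w+3qw^2+w^3$ for $q$ even |
| $q^4$ | $q^3w$ |

Since $q=w+1$, each entry is a polynomial in $q-1$ with nonnegative integer coefficients. The number of conjugacy classes of $U$ is
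$$\begin{cases}2q^5+5q^4-4q^3-4q^2+2q&\text{for $q$ odd},\\ 2q^5+8q^4-16q^3+14q^2-10q+3&\text{for $q$ even}.\end{cases}$$
This recovers [HLM, Corollary 4.2].

**Why the prime 2 is different.** If $Q$ vanishes on the radical of its bilinear form, then $\eta$ is $F$-linear and the degree is a power of $q$. This always holds for odd $q$, because $2Q(v)=B(v,v)$. In characteristic 2 the form $B$ is alternating on a space of odd dimension, so it has a nonzero radical, on which $Q$ need not vanish. This is the only source of the degree $q^3/2$.
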